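\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Pe}[1]{P_{\mathrm{err}}^{(#1)}}
\newcommand{\sD}{\mathsf{D}}

\begin{document}
\title{Covert Identification When Every Message Must Be Hidden:\\ Exact Capacity over Discrete Memoryless Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
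This paper determines the capacity of covert identification over discrete memoryless channels when the transmission must be undetectable whichever message is sent. Earlier work on the square-root regime required this only on average over the messages, and found that a key is never needed. Under the per-message requirement we obtain a single-letter formula for every finite input alphabet and every key length. It shows that the keyless capacity can equal the covert capacity, vanish, or lie strictly in between, and that the optimal code may have to add noise to its own input. In the linear regime we prove, with a strong converse, that the known lower bound on the identification capacity with effective secrecy is tight outside a degenerate case. Both converses follow from a new bound on the number of distinguishable output distributions of a channel whose inputs are constrained through a second channel. Its error term is negligible compared with the Hamming weight of the inputs, however sparse they are within a polynomial range. The proof combines an entropy decomposition, concentration of measure and hypercontractivity.
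\end{abstract}

\section{Introduction}

In identification (ID) via channels~\cite{AD}, a receiver only has to decide whether one particular message was sent. With stochastic encoding, $n$ channel uses support $\exp(e^{nR})$ messages for every $R$ below the Shannon capacity, and for no larger $R$~\cite{AD,HV}. In covert communication~\cite{BGT}, a warden must be unable to tell whether anything was sent. This typically limits transmission to $\Theta(\sqrt n)$ bits. The best constant, the covert capacity, is known~\cite{Bloch,WWZ}, as is its dependence on the length of a secret key~\cite{Bloch,BSW}.

Zhang and Tan~\cite{ZT} combined the two problems for binary-input channels. They showed that $\exp(e^{R\sqrt n})$ messages can be identified covertly for all $R$ up to the covert capacity, without a key. Their covertness criterion averages over a uniformly distributed message, so the doubly exponential message set supplies the randomness that hides the transmission. It gives no protection against a warden who suspects a particular message. Indeed, a warden whose channel is at least as good as the receivers' can simply run the test of the receiver concerned. Since identification is designed for parties who each care about one message, it is natural to require covertness for \emph{every} message. We call this \emph{semantic covertness}.

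This criterion was studied in~\cite{Ros,Ibr} under the name of semantic effective secrecy (after~\cite{HK}), in the linear regime where the innocent output distribution can be imitated at a positive rate. There the rate $\max I(U;Y)$ is achievable, subject to $I(U;Y)\ge I(U;Z)$ and the imitation constraint, while the converse has $I(X;Y)$ in place of $I(U;Y)$. The authors of~\cite{Ibr} expect the lower bound to be tight, and point out that a proof requires a way of bringing auxiliary random variables into ID converses. The standard converses~\cite{HV,Hay,Wat} approximate each codeword by sampling channel inputs. This costs $I(X;Y)$ even if most of the input is deliberately added noise.

Three questions therefore arise. (i) \emph{How many messages can be identified if each must be covert?} (ii) \emph{What is the role of a key?} (iii) \emph{Can an ID code gain from input randomness that the receivers do not decode?} Our contributions are as follows.
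\begin{itemize}
\item We determine the semantic covert ID capacity in the square-root regime, for every finite input alphabet and every key length (Theorem~\ref{thm:sqrt}). This answers (i) and (ii).
\item We close the gap of~\cite{Ros,Ibr} in the linear regime, outside a degenerate case, and prove a strong converse (Theorem~\ref{thm:lin}). In both regimes the answer to (iii) is no: the capacity is attained by a code whose rate is the randomness it shares with the receivers. This agrees with Ahlswede's principle linking identification to common randomness~\cite{GTIT}.
\item We prove a covering theorem for channel outputs (Theorem~\ref{thm:cover}) from which both converses follow. Any argument that loses $o(n)$ in the exponent is useless when the answer is of order $\sqrt n$. Our loss is $O(\ell/\log n)$ for inputs of Hamming weight $\ell$.
\end{itemize}

The achievability proof adapts the random code of~\cite{ZT} by adding a prefix channel, as in~\cite{Ros}. The work lies in the converse, which draws on several existing ideas. Splitting a measure into concentrated pieces at an entropy cost is due to Austin~\cite{Austin}. Removing correlations by revealing random coordinates is the pinning argument of~\cite{Mon}. We also use strong data processing~\cite{AG}, the link between expansion and the number of large eigenvalues~\cite{ABS}, the entropic form of norm inequalities~\cite{CC}, and the iteration from hypercontractivity to ultracontractivity~\cite{Davies}. The new step is an induction over blocks of coordinates in which these tools prevent the approximation error from accumulating.

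Section~\ref{sec:pre} collects notation and known results. Section~\ref{sec:model} states the problem and the theorems and outlines the proofs. Sections~\ref{sec:ach} and~\ref{sec:con} prove achievability and the converse, and Section~\ref{sec:end} lists open problems.

\section{Preliminaries}\label{sec:pre}

Alphabets are finite and logarithms are natural. We write $\cP(\cX)$ for the distributions on $\cX$, $\DD$ for KL divergence, and $\|\cdot\|$ for the $\ell_1$ norm of a signed measure. Inequalities between measures are pointwise. The output of a channel $W$ with input measure $\mu$ is $\mu W$. The weight of a word is its number of coordinates different from the symbol $0$, and $c(\x)=\sum_i c(x_i)$ for a function $c$ on $\cX$. A random variable $\varphi$ is \emph{$v$-subgaussian} if $\log\E e^{t(\varphi-\E\varphi)}\le t^2v/2$ for all real $t$. Each of its tails beyond a distance $r$ from the mean then has probability at most $e^{-r^2/2v}$.

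\begin{lemma}[Soft covering~\cite{Hay,Cuff}, in the form of {\cite[Lemma 10]{ZT}}]\label{lem:soft}
Let $U,U_1,\dots,U_N$ be i.i.d.\ and let $Y\sim\pi_u$ given $U=u$. For every distribution $\pi$ and every $\zeta>0$,
\[
\E\Big\|P_Y-\frac1N\sum_{i}\pi_{U_i}\Big\|\le 2\,\PP\Big(\log\frac{\pi_U(Y)}{\pi(Y)}>\zeta\Big)+\sqrt{e^{\zeta}/N}.
\]
\end{lemma}

\begin{lemma}[Consequence of Marton's inequality~{\cite[Thm.~8.6]{BLM}}]\label{lem:marton}
Suppose $f(\y)-f(\y')\le\sum_i c_i(\y)\mathbf 1\{y_i\ne y_i'\}$ for all $\y,\y'$, where $c_i\ge0$ and $\sum_ic_i^2\le v$ everywhere. Then $f$ is $v$-subgaussian under every product distribution.
\end{lemma}

\begin{lemma}[General hypercontractivity theorem~{\cite[Ch.~10]{OD}}]\label{lem:hyper}
Consider a product of finite probability spaces with all atoms at least $p_{\min}$. Let $\mathsf N_t$ be the tensor product of the operators $f\mapsto tf+(1-t)\E f$. If $q>2$ and $0\le t\le (q-1)^{-1/2}p_{\min}^{1/2-1/q}$, then $\|\mathsf N_tf\|_2\le\|f\|_{q/(q-1)}$.
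\end{lemma}

We also use three standard facts.
\begin{itemize}
\item The Donsker--Varadhan formula: $\log\E_\pi e^f=\max_{\pi'}[\E_{\pi'}f-\DD(\pi'\|\pi)]$. We also use $\E_{\pi'}\log^+(\pi'/\pi)\le\DD(\pi'\|\pi)+1$.
\item Continuity of entropy~\cite{CK}: if $\|\pi-\pi'\|=t\le1/2$ on a set $\Omega$, then $|H(\pi)-H(\pi')|\le t\log(|\Omega|/t)$.
\item The redundancy--capacity theorem~\cite{Kem}: if $I(M;Y)\le C$ for every finitely supported prior on a family $\{\pi_m\}$, then some $\pi$ in its closed convex hull has $\DD(\pi_m\|\pi)\le C$ for all $m$.
\end{itemize}

\section{Problem Setting, Main Results, and Proof Sketches}\label{sec:model}

The receivers observe a memoryless channel $W:\cX\to\mathcal Y$ with rows $P_x$. The warden observes a memoryless channel $V:\cX\to\mathcal Z$ with rows $Q_x$, and expects i.i.d.\ outputs with law $Q_0$. For $p\in\cP(\cX)$ put
\[
A(p)=\DD(pW\|P_0),\qquad B(p)=\DD(pV\|Q_0).
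\]
We treat two regimes, each with its own scale $a_n$.

In the \emph{square-root regime}, $a_n=\sqrt n$ and $0\in\cX$ is the innocent symbol, with rows $P_0$ and $Q_0$. As usual~\cite{Bloch,WWZ,ZT}, we assume that $P_x\ll P_0$ and $Q_x\ll Q_0$ for all $x$, and that $Q_0$ is not a mixture of the $Q_x$ with $x\neq0$. We also assume that $P_x\ne P_0$ for some $x$.

In the \emph{linear regime}, $a_n=n$ and $Q_0$ is a prescribed mixture of the rows of $V$. No input is labelled $0$, and $P_0$ is a reference distribution to be chosen in the proof. Inputs with $Q_x\not\ll Q_0$ can never be used and are deleted. In both regimes we delete unreachable outputs, so $Q_0$ is strictly positive, as is $P_0$ in the square-root regime.

\begin{definition}[Codes and errors]
The sender and the receivers share a key, uniform on a set $\cS$ of size $\lfloor e^{ka_n}\rfloor$, where $k\ge0$. Thus $k=0$ means no key. A code consists of codewords $E_{m,s}\in\cP(\cX^n)$ and regions $\D_{m,s}\subseteq\mathcal Y^n$ for $m\in\M$ and $s\in\cS$. With $\E_s$ the average over the key, its error probabilities are
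\[
\Pe1=\max_m\E_s\,E_{m,s}W^n(\D_{m,s}^c),\quad
\Pe2=\max_{m\ne m'}\E_s\,E_{m',s}W^n(\D_{m,s}),\quad
\Pe3=\max_m\E_s\,P_0^n(\D_{m,s}).
\]
The third kind of error~\cite{ZT} is imposed only in the square-root regime.
\end{definition}

\begin{definition}[Semantic covertness and capacity]
Fix $\delta>0$ and let $\widehat Q_m=\E_s\,E_{m,s}V^n$. The code is \emph{semantically $\delta$-covert} if
\begin{equation}\label{eq:covert}
\DD(\widehat Q_m\|Q_0^n)\le\delta\qquad\text{for every }m\in\M.
\end{equation}
The capacity $C_\delta(k)$ is the supremum of $\liminf a_n^{-1}\log\log|\M|$ over sequences of such codes with vanishing errors. It is $0$ if there is no such sequence with $|\M|\to\infty$.
\end{definition}

By convexity, \eqref{eq:covert} holds exactly when the criterion of~\cite{ZT} holds for every prior on the messages.

\subsection*{Main results: The semantic covert identification capacity}

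For a finitely supported nonnegative measure $\nu$ on $\cP(\cX)$, let $\alpha_\nu(x)=\int p(x)\,d\nu(p)$ for $x\neq0$. For a nonnegative vector $\alpha$ put
\[
\chi(\alpha)=\sum_z\frac{\big(\sum_{x\ne0}\alpha(x)(Q_x(z)-Q_0(z))\big)^2}{Q_0(z)}.
\]

\begin{theorem}[Square-root regime]\label{thm:sqrt}
If $k>0$, or if $A(p)>B(p)$ for some $p$, then
\begin{equation}\label{eq:sqrt}
C_\delta(k)=\sup_\nu\Big\{k+\int A\,d\nu\ :\ k+\int A\,d\nu\ge\int B\,d\nu,\ \ \chi(\alpha_\nu)\le2\delta\Big\}.
\end{equation}
In the remaining case, $C_\delta(0)=0$.
\end{theorem}

\begin{theorem}[Linear regime]\label{thm:lin}
With $U-X-(Y,Z)$ a Markov chain,
\begin{equation}\label{eq:lin}
C_\delta(k)\le\max_{P_{UX}}\big\{k+I(U;Y)\ :\ k+I(U;Y)\ge I(U;Z),\ \ P_XV=Q_0\big\}.
\end{equation}
The bound persists if we only require $\limsup(\Pe1+\Pe2)<1$ and let $\delta=o(n)$. Equality holds, and is attained with vanishing divergence, if some $P_{UX}$ with $P_XV=Q_0$ has $I(U;Y)>0$ and $k+I(U;Y)>I(U;Z)$.
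\end{theorem}

We comment on these formulas.
\begin{enumerate}
\item Let $\cX=\{0,1\}$ and $t=\sqrt{2\delta/\chi_2(Q_1\|Q_0)}$. Identify $p$ with $p(1)$, and put $\bar A(p)=A(p)/p$ and $\bar B(p)=B(p)/p$, both $0$ at $p=0$. Then \eqref{eq:sqrt} becomes
\[
C_\delta(k)=\max\big\{k+t\,\E\bar A(\Pi)\ :\ k+t\,\E\bar A(\Pi)\ge t\,\E\bar B(\Pi)\big\}
\]
over random variables $\Pi\in[0,1]$. The capacity in~\cite{ZT} is $t\bar A(1)=t\,\DD(P_1\|P_0)$, and $\bar A$ is strictly increasing. Hence the maximum equals $k+t\,\DD(P_1\|P_0)$ exactly when $k\ge t\,[\DD(Q_1\|Q_0)-\DD(P_1\|P_0)]$. This is the key threshold for covert transmission~\cite{Bloch}, which the averaged criterion had removed.
\item If $W$ is a degraded version of $V$, then $C_\delta(0)=0$. Intermediate values also occur. Take Bernoulli rows $P_0,P_1,Q_0,Q_1$ with parameters $0.01,\,0.2,\,0.5,\,1$. Then $\chi_2(P_1\|P_0)>\chi_2(Q_1\|Q_0)$, so $A(p)>B(p)$ for small $p>0$, whereas $A(1)<B(1)$. Thus $0<C_\delta(0)<t\,\DD(P_1\|P_0)$.
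\item For $k=0$, \eqref{eq:lin} is the lower bound of~\cite{Ros,Ibr}. Some strictness condition is necessary, as $W=V$ shows. If the condition in Theorem~\ref{thm:lin} fails for $k=0$ and some $P_X$ of full support has $P_XV=Q_0$, then $C_\delta(0)=0$ (Section~\ref{sec:zero}). In the other degenerate cases we prove only the upper bound.
\end{enumerate}

Both converses rest on the next theorem, which does not mention codes.

\begin{theorem}[Covering theorem]\label{thm:cover}
Let $P_0$ and $Q_0$ be strictly positive, and let them be the rows of the input $0$ if there is such an input. Let $\theta\in[0,1)$ and $c:\cX\to\mathbb R$, with $c(0)=0$, satisfy
\begin{equation}\label{eq:single}
A(p)-\theta B(p)\le\sum_xp(x)c(x)\qquad\text{for all }p\in\cP(\cX).
\end{equation}
Fix $\tau\in(0,1)$. Let $n$ be large, $n^{1/3}\le\ell\le n$ and $\Gamma\ge0$. Consider the sub-probability measures $\omega$ on words of weight at most $\ell$ such that
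\begin{equation}\label{eq:budget}
\E_\mu c(\X)+\theta\,\DD(\mu V^n\|Q_0^n)\le\Gamma\qquad\text{for every distribution }\mu\le\omega/\tau.
\end{equation}
These measures can be partitioned into at most
\[
\exp\exp\Big(\frac{\Gamma}{1-\theta}+O\Big(\frac{\ell}{\log n}\Big)\Big)
\]
classes such that $\|\omega W^n-\omega'W^n\|\le3\tau$ within each class. The implied constant does not depend on $n$, $\ell$ or $\Gamma$.
\end{theorem}

\subsection*{Proof sketch of achievability}
Each pair of a message and a key value receives its own random list of auxiliary sequences. The sender picks one and passes it through a prefix channel. The list must be short enough for the receiver to recognize its members. The union of the lists over the key must be long enough to make the warden's output look i.i.d. These two requirements give the constraints in \eqref{eq:sqrt} and \eqref{eq:lin}.

\subsection*{Proof sketch of converse}
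Lagrange duality turns the capacity formula into an inequality of the form \eqref{eq:single}. Covertness then gives \eqref{eq:budget}, and different messages must fall into different classes. To prove Theorem~\ref{thm:cover} we describe the output distribution of an input $\mu$ with few bits, using two slightly improved channels $W^+$ and $W^-$, of which $W^+$ is the better one.
\begin{itemize}
\item We split $\mu$ into \emph{stable} components, which obey a strong data processing inequality. Sampling components costs $I(U;\Y^+)$ in the exponent. This cost is charged to a potential $G(\mu)$ built from the slack in \eqref{eq:single}.
\item For a stable input the output is concentrated. A description of the output conditioned on a \emph{single} value of a short block is therefore already a rough description of the whole output. Conditioning does not increase $G$ on average, so we can use induction on the number of blocks.
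\item A rough description under $W^+$ can be refined to an accurate one under $W^-$ at negligible cost. Conversely, an accurate description under $W^-$ gives a rough one under $W^+$ whose error is \emph{smaller} than the one we started from. This resets the error after each block.
\end{itemize}

\section{Achievability}\label{sec:ach}

\subsection{Input distribution}
In the square-root regime, the hypothesis of Theorem~\ref{thm:sqrt} gives a small point mass $\nu_0$ with $\int A\,d\nu_0>0$ that satisfies both constraints of \eqref{eq:sqrt} strictly. By mixing with $\nu_0$, it suffices to treat measures $\nu=\sum_{u\ge1}\nu_u\delta_{p_u}$ with these properties. Let $U=u$ with probability $\nu_u/\sqrt n$, in which case $X\sim p_u$. Otherwise let $U=X=0$. Taylor expansion gives
\begin{equation}\label{eq:taylor}
n\DD(P_Z\|Q_0)\to\chi(\alpha_\nu)/2<\delta,\qquad n\DD(P_0\|P_Y)=O(1).
\end{equation}
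Moreover $nI(U;Y)/a_n\to I_Y=\int A\,d\nu$ and $nI(U;Z)/a_n\to I_Z=\int B\,d\nu$.

In the linear regime, time sharing similarly reduces the problem to a fixed $P_{UX}$ with $P_Z=Q_0$ for which $I_Y=I(U;Y)$ and $I_Z=I(U;Z)$ satisfy $I_Y>0$ and $k+I_Y>I_Z$.

In both regimes the information densities $\imath(\mathbf U;\Y)$ and $\imath(\mathbf U;\Z)$ are sums of $n$ bounded i.i.d.\ terms of variance $O(a_n/n)$. By Bernstein's inequality, they deviate from their means by a fixed multiple of $a_n$ with probability $e^{-\Omega(a_n)}$.

\subsection{Code and analysis}
Choose $\max\{0,I_Z-k\}<r<r'<I_Y$. Put $N=\lceil e^{ra_n}\rceil$ and $|\M|=\lfloor\exp(N|\cS|/n^3)\rfloor$. Draw $\mathbf u_{m,s,j}\sim P_U^n$ independently for $j\le N$. The codeword $E_{m,s}$ picks $j$ uniformly and passes $\mathbf u_{m,s,j}$ through $P_{X|U}^n$. Let
\[
\D_{m,s}=\bigcup_j\{\y:\imath(\mathbf u_{m,s,j};\y)>r'a_n\}.
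\]
For every realization, $P_Y^n(\D_{m,s})\le Ne^{-r'a_n}=e^{-\Omega(a_n)}$. In the square-root regime, data processing and \eqref{eq:taylor} then give $\Pe3\to0$.

Fix $m\ne m'$ and condition on the sequences of $m$. The error of the second kind is an average of $N|\cS|$ independent variables in $[0,1]$ with means $e^{-\Omega(a_n)}$. By Hoeffding's inequality, it exceeds its mean by $1/n$ with probability at most $\exp(-2N|\cS|/n^2)$. A union bound over pairs shows that $\Pe2\to0$ with probability $1-o(1)$.

For each $m$, the error of the first kind has expectation $e^{-\Omega(a_n)}$. So does $\|\widehat Q_m-P_Z^n\|$, by Lemma~\ref{lem:soft} and $r+k>I_Z$. By Markov's inequality, with probability $1-o(1)$ both quantities are $e^{-\Omega(a_n)}$ for at least half of the messages. We keep these messages. Continuity of entropy gives
\[
\DD(\widehat Q_m\|Q_0^n)=n\DD(P_Z\|Q_0)+o(1),
\]
so \eqref{eq:covert} holds for large $n$. The rate is $k+r$, and we let $r\uparrow I_Y$.

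\section{Converse}\label{sec:con}

\subsection{Reduction to the covering theorem}
Let $C^*$ be the right side of \eqref{eq:sqrt} or \eqref{eq:lin}. In the square-root regime, assume the hypothesis of \eqref{eq:sqrt} and let $\mathcal K=\{\alpha\ge0:\chi(\alpha)\le2\delta\}$. In the linear regime let $\mathcal K=\{\alpha\in\cP(\cX):\alpha V=Q_0\}$. Both sets are compact and convex. Fix $\xi>0$.

\begin{lemma}\label{lem:dual}
There are $\theta\in[0,1)$, a function $c$ with $c(0)=0$ and, in the linear regime, a strictly positive $P_0$, such that \eqref{eq:single} holds and
\[
c\cdot\alpha<h:=(1-\theta)(C^*+3\xi)-k\qquad\text{for all }\alpha\in\mathcal K.
\]
Moreover $h>0$, and $c\ge0$ in the square-root regime.
\end{lemma}

The proof is in Appendix~\ref{app:dual}. Put $h'=h+(1-\theta)\xi$.

\begin{lemma}\label{lem:cheap}
There are $\pi_0>0$ and $\ell=\Theta(a_n)$ such that, for large $n$, the set $\mathcal T$ of words with weight at most $\ell$ and $c(\x)\le h'a_n$ has probability at least $\pi_0$ under $\E_sE_{m,s}$, for every $m$ satisfying \eqref{eq:covert}. In the linear regime any $\pi_0<1$ works, even if $\delta=o(n)$.
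\end{lemma}

\begin{proof}
In the square-root regime, let $\sqrt n\,\alpha(x)$ be the expected number of occurrences of $x\ne0$. The chain rule and convexity give
\[
n\,\DD\Big(Q_0+n^{-1/2}\sum_{x\neq0}\alpha(x)(Q_x-Q_0)\,\Big\|\,Q_0\Big)\le\delta.
\]
Since $Q_0$ is not a mixture of the other rows, Pinsker's inequality bounds $\alpha$ by a constant. Taylor expansion then gives $\chi(\alpha)\le2\delta+o(1)$, so $c\cdot\alpha\le h+o(1)$. As $c\ge0$, Markov's inequality shows that $c(\X)>h'\sqrt n$ has probability at most $h/h'+o(1)$. The weight exceeds a large multiple of $\sqrt n$ with arbitrarily small probability.

In the linear regime take $\ell=n$. The event that the type of $\Z$ is a fixed distance from $Q_0$ has probability $e^{-\Omega(n)}$ under $Q_0^n$. By data processing it has probability $O((\delta+1)/n)$ under $\widehat Q_m$. With high probability the type of $\Z$ is also close to the image under $V$ of the type of $\X$. By compactness, the type of $\X$ is arbitrarily close to $\mathcal K$ with probability $1-o(1)$.
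\end{proof}

Fix $\tau$ with $\Pe1+\Pe2<\pi_0-4\tau$ for large $n$. Let $f_m=\log^+(\widehat Q_m/Q_0^n)$, whose mean under $\widehat Q_m$ is at most $\delta+1$. Call $s$ \emph{good} for $m$ if the mean of $f_m$ under $E_{m,s}V^n$ is at most $(\delta+1)/\tau$. All but a fraction $\tau$ of the keys are good. Let $\omega_{m,s}$ be the restriction of $E_{m,s}$ to $\mathcal T$ if $s$ is good, and $0$ otherwise.

A distribution $\mu\le\omega_{m,s}/\tau$ satisfies $\mu V^n\le E_{m,s}V^n/\tau\le|\cS|\widehat Q_m/\tau$. Hence
\[
\DD(\mu V^n\|Q_0^n)\le ka_n+\log(1/\tau)+(\delta+1)/\tau^2.
\]
So \eqref{eq:budget} holds with $\Gamma=(h'+\theta k+o(1))a_n$. Suppose that $m\ne m'$ and that $\omega_{m,s}$ and $\omega_{m',s}$ lie in the same class of Theorem~\ref{thm:cover} for every $s$. Then
\[
\Pe2\ge\E_s\,\omega_{m,s}W^n(\D_{m,s})-3\tau\ge\pi_0-\tau-\Pe1-3\tau,
\]
a contradiction. Thus $|\M|$ is at most the number of classes raised to the power $|\cS|$, and
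\[
\limsup\frac{\log\log|\M|}{a_n}\le k+\frac{h'+\theta k}{1-\theta}=C^*+4\xi.
\]
This proves the upper bounds in \eqref{eq:sqrt} and \eqref{eq:lin}. Subsections~\ref{sec:setup}--\ref{sec:ind} prove Theorem~\ref{thm:cover}, and Subsection~\ref{sec:zero} treats zero capacity.

\subsection{Two auxiliary channels and a potential}\label{sec:setup}
The parameters are listed in Table~\ref{tab}. All estimates are for sufficiently large $n$. Since $\ell\ge n^{1/3}$, any power of $\lambda$ is $o(\sqrt\ell)$.

\begin{table}[h]\centering
\caption{Parameters used in the proof of Theorem~\ref{thm:cover}}\label{tab}
\begin{tabular}{|l|l|}\hline
$\lambda=\log n$, \ $\gamma=n^{-5}$ & logarithmic scale, negligible probability\\\hline
$\beta=\lambda^{-1}$, \ $\varepsilon=\lambda^{-14}$ & probabilities of a second observation\\\hline
$\eta=\lambda^{-2}$, \ $\theta'=\theta/(1-\eta)<1$ & stability margin\\\hline
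$L=\lceil\lambda^{54}\rceil$, \ $b=2\ell/L$ & number of blocks, weight per block\\\hline
$v=100\lambda^2\ell$, \ $\rho=\sqrt{10\lambda v/\eta}$ & variance proxy, deviation\\\hline
$\kappa=\ell\lambda^{-24}$, \ $\kappa_0=5\ell\lambda^{-25}$ & rough errors\\\hline
\end{tabular}
\end{table}

Replace each $P_x$ by $(1-n^{-2})P_x+n^{-2}P_0$. This changes $n$-letter outputs by at most $2/n$ in norm and does not increase $A$.

On input $x$, the channel $W^-$ outputs, with probability $\beta$, an unordered pair of independent samples from $P_x$, and otherwise a single sample. Define $W^+$ in the same way with $\beta+\varepsilon$ in place of $\beta$. Then $W$ is a degraded version of $W^-$. Also $W^-=W^+K$, where $K$ replaces a pair, with probability $\varepsilon/(\beta+\varepsilon)$, by a uniformly chosen member. Let $P_0^\pm$ be the output laws when the samples come from $P_0$. Every entry of $W^\pm$ is at least $n^{-5}$, and
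\begin{equation}\label{eq:range}
\text{the numbers }\log\frac{W^\pm(y|x)}{P_0^\pm(y)}\text{ lie in an interval of length }5\lambda\text{ containing }0.
\end{equation}
Inequality \eqref{eq:single} holds for $W^+$ and $P_0^+$ with $c$ replaced by $c^+(x)=c(x)+C_1\lambda^{-1}\mathbf 1\{x\ne0\}$, for a constant $C_1$. From now on, channels and reference distributions act coordinatewise.

Fix a partition of the coordinates into blocks $\B_1,\dots,\B_L$. An \emph{input of level $j$} is a distribution $\mu$ on words indexed by $\B_j\cup\dots\cup\B_L$ that have weight at most $\ell$ in total and at most $b$ in each block. Let $\X\sim\mu$, let $\Y^+$ be its output through $W^+$, and let $\Y^-$ be the output of $\Y^+$ through $K$. Let $\Z$ be an output through $V$, independent of these given $\X$. Write $\mu^\pm$ for the law of $\Y^\pm$, and $F^\pm_\mu=\log(\mu^\pm/P_0^\pm)$.

\begin{lemma}\label{lem:lip}
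For any two inputs $\mu,\mu'$, the function $F^\pm_\mu-F^\pm_{\mu'}$ is $v$-subgaussian under every product distribution.
\end{lemma}

\begin{proof}
Let $\pi_i(\y)=\PP(X_i\ne0\mid\Y^\pm=\y)$, so that $\sum_i\pi_i^2\le\sum_i\pi_i\le\ell$. Write $F^\pm_\mu(\y')-F^\pm_\mu(\y)$ as the logarithm of a posterior expectation given $\y$. Jensen's inequality and \eqref{eq:range} give
\[
F^\pm_\mu(\y)-F^\pm_\mu(\y')\le5\lambda\sum_i\pi_i(\y)\mathbf 1\{y_i\ne y_i'\}.
\]
By Lemma~\ref{lem:marton}, each of the two functions is $25\lambda^2\ell$-subgaussian. The Cauchy--Schwarz inequality handles their difference.
\end{proof}

Write $\sD(T)$ for the divergence of a tuple $T$ of outputs from the product of their reference distributions, and $\sD(T|T')$ for its average after conditioning on $T'$. Define
\[
\Delta(\mu)=\E c^+(\X)-\sD(\Y^+)+\theta\,\sD(\Z),\qquad
\Psi(\mu)=\sum_iH(X_i|\Y^-),\qquad
G=\frac{\Delta+\eta\Psi}{1-\theta'}.
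\]
By concavity, $\Psi(\mu)\le\sum_iH(X_i)\le\ell\log(e|\cX|n/\ell)\le\ell\lambda$. Hence $G=O(\ell)$ uniformly.

\begin{lemma}\label{lem:pin}
We have $\Delta\ge0$, and hence $G\ge0$. Split the coordinates into sets $\B$ and $\R$, and let $\mu_{\mathbf a}$ be the law of $\X_\R$ given $\Y^+_\B=\mathbf a$. Then $\E_{\mathbf a}G(\mu_{\mathbf a})\le G(\mu)$.
\end{lemma}

\begin{proof}
The chain rule gives
\begin{equation}\label{eq:chain}
\Delta(\mu)-\E_{\mathbf a}\Delta(\mu_{\mathbf a})=\big[\E c^+(\X_\B)-\sD(\Y^+_\B|\Z_\R)+\theta\,\sD(\Z_\B|\Z_\R)\big]+(1-\theta)I(\Y^+_\B;\Z_\R).
\end{equation}
The bracket is the average of $\Delta$ over the conditional laws of $\X_\B$ given $\Z_\R$. For $|\B|=1$ it is nonnegative by the single-letter inequality. Induction on the number of coordinates gives $\Delta\ge0$, so \eqref{eq:chain} is nonnegative for every $\B$. Finally, $H(X_i|\Y^-_\R,\Y^+_\B)\le H(X_i|\Y^-)$ gives $\E_{\mathbf a}\Psi(\mu_{\mathbf a})\le\Psi(\mu)$.
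\end{proof}

\subsection{Stable inputs}
A finite decomposition $\mu=\sum_uw_u\mu_u$ is the same as a random variable $U$ that is independent of the outputs given $\X$.

\begin{definition}
An input $\mu$ is \emph{stable} if every such $U$ satisfies
\begin{equation}\label{eq:stable}
I(U;\Y^+)+\eta\sum_iI(U;X_i|\Y^-)\le(1-\eta)I(U;\X).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:decomp}
Every input $\mu$ has a finite decomposition into stable inputs with $I(U;\Y^+)+\E\,G(\mu_U)\le G(\mu)$.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:stable} minus the right side equals $\E f(\mu_U)-f(\mu)$, for the continuous function $f=\sD(\Y^+)-\eta\Psi+(1-\eta)H(\X)$. By Carath\'eodory's theorem, a finite decomposition maximizes it. Its components are stable, since otherwise splitting one of them would increase the value.

Put $\Psi'=\Psi(\mu)-\E\Psi(\mu_U)=\sum_iI(U;X_i|\Y^-)\ge0$. The maximum is nonnegative, so $(1-\eta)I(U;\X)\le I(U;\Y^+)+\eta\Psi'$. Therefore
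\[
\Delta(\mu)-\E\Delta(\mu_U)=I(U;\Y^+)-\theta I(U;\Z)\ge(1-\theta')I(U;\Y^+)-\theta'\eta\Psi'.
\]
Add $\eta\Psi'$ and divide by $1-\theta'$.
\end{proof}

\begin{lemma}\label{lem:props}
Let $\mu$ be stable.
\begin{enumerate}
\item[(a)] $\DD(\mu'^\pm\|\mu^\pm)\le(1-\eta)\DD(\mu'\|\mu)$ for all $\mu'\ll\mu$.
\item[(b)] A function $\varphi(\Y^+)$ that is $v$-subgaussian given each value of $\X$ is $(v/\eta)$-subgaussian. In particular, $\PP(\varphi>\E\varphi+\rho)\le\gamma$.
\item[(c)] $\sum_iH(Y_i^+|\Y^-)-H(\Y^+|\Y^-)\le4\ell\lambda^{-25}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply \eqref{eq:stable} to $\mu=t\mu'+(1-t)\mu''$, divide by $t$, and let $t\to0$. The claim for $W^-$ follows by data processing.

(b) Let $\Lambda(t)=\log\E e^{t\varphi}$. Part (a) and two uses of the Donsker--Varadhan formula give
\[
\log\E e^{t\E[\varphi|\X]}=\max_{\mu'}\big[t\,\E_{\mu'^+}\varphi-\DD(\mu'\|\mu)\big]\le\frac{\Lambda((1-\eta)t)}{1-\eta}.
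\]
Hence $\Lambda(t)\le t^2v/2+\Lambda((1-\eta)t)/(1-\eta)$. Iterating yields $\Lambda(t)\le t\,\E\varphi+t^2v/(2\eta)$.

(c) Independently for each $i$, let $U_i=X_i$ with probability $\varepsilon'=\varepsilon/(1-\beta)\le2\varepsilon$, and let $U_i$ be an erasure otherwise. We can generate $\Y^+$ from $\Y^-$, with the correct joint law, by adding a sample from $P_{U_i}$ wherever $Y_i^-$ is a single sample and $U_i$ is not erased. Let the subscript $-i$ denote all other coordinates. The quantity in (c) is at most
\[
\sum_iI(Y_i^+;\Y^+_{-i}|\Y^-)\le\sum_iI(U_i;\mathbf U_{-i}|\Y^-)\le\varepsilon'\sum_iI(\mathbf U;X_i|\Y^-).
\]
By \eqref{eq:stable}, the last sum is at most $I(\mathbf U;\X)/\eta\le\varepsilon'\ell\lambda/\eta$. The total is at most $4\varepsilon^2\ell\lambda^3$.
\end{proof}

The next lemma shows how the potential pays for sampling. Put $N_d=\lceil e^{d+2\rho}\rceil$.

\begin{lemma}\label{lem:sample}
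Let $G(\mu)\le g$, where $g=O(\ell)$. There are an integer $d\in[0,g+1]$, an input $\mu_\circ\le n^3\mu$, and stable inputs $\mu_1,\dots,\mu_{N_d}$ with $G(\mu_i)\le g+1-d$, whose average $\mu_*$ satisfies $\|\mu_\circ^+-\mu_*^+\|\le3\gamma$.
\end{lemma}

\begin{proof}
Take the decomposition of Lemma~\ref{lem:decomp} and put $d_u=\DD(\mu_u^+\|\mu^+)$. The nonnegative variable $d_U+G(\mu_U)$ has mean at most $g$, so it is at most $g+1$ with probability at least $1/(g+1)$. Thus, for some $d$, the event
\[
\{\lfloor d_U\rfloor=d,\ \ G(\mu_U)\le g+1-d\}
\]
has probability at least $(g+2)^{-2}\ge n^{-3}$. Let $\mu_\circ$ be the law of $\X$ given this event. For each $u$ in the event, Lemmas~\ref{lem:lip} and~\ref{lem:props}(b) show that $\log(\mu_u^+/\mu^+)$ exceeds $d+1+\rho$ with $\mu_u^+$-probability at most $\gamma$. Apply Lemma~\ref{lem:soft} with $\pi=\mu^+$ and $\zeta=d+1+\rho$, noting that $e^\zeta/N_d\le\gamma^2$.
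\end{proof}

\subsection{Passing between rough and accurate descriptions}
A \emph{cell} is a set of stable inputs of one level such that $\|\mu^--\mu'^-\|\le8\gamma$ for any two members.

\begin{lemma}\label{lem:spec}
If $\mu$ is stable, then $\{\omega K:0\le\omega\le e^{2\kappa}\mu^+\}$ can be covered by $\exp(e^{O(\ell/\lambda)})$ balls of radius $e^{-3\kappa}$ in the norm $\|\cdot\|$.
\end{lemma}

The proof is in Appendix~\ref{app:spec}.

\begin{lemma}[Rough to accurate]\label{lem:refine}
There is $\sigma=O(\ell/\lambda)$ such that, for every distribution $\pi$, the stable inputs of a given level with $\mu^+\{\mu^+>e^\kappa\pi\}\le\gamma$ can be partitioned into at most $\exp(e^\sigma)$ cells.
\end{lemma}

\begin{proof}
For such $\mu$, the set $\mathcal H_\mu=\{\gamma\pi\le\mu^+\le e^\kappa\pi\}$ has $\mu^+$-probability at least $1-2\gamma$. Choose members $\mu_1,\mu_2,\dots$ greedily, as long as some member $\mu$ gives $\mu^+$-mass more than $\gamma$ to the part of $\mathcal H_\mu$ outside the sets $\mathcal H_{\mu_i}$ chosen so far. Each choice covers new $\pi$-mass at least $\gamma e^{-\kappa}$. The process therefore stops after $J\le e^\kappa/\gamma\le e^{2\kappa}$ steps.

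For any member $\mu$, let $\omega_i$ be the restriction of $\mu^+$ to $(\mathcal H_\mu\cap\mathcal H_{\mu_i})\setminus\bigcup_{i'<i}\mathcal H_{\mu_{i'}}$. Then $\|\mu^+-\sum_i\omega_i\|\le3\gamma$ and $\omega_i\le e^\kappa\pi\le e^{2\kappa}\mu_i^+$. Record, for each $i$, a ball of Lemma~\ref{lem:spec} that contains $\omega_iK$. The record determines $\mu^-$ to within $3\gamma+Je^{-3\kappa}\le4\gamma$. There are $\exp(Je^{O(\ell/\lambda)})$ records.
\end{proof}

\begin{lemma}[Accurate to rough]\label{lem:centre}
Every cell has a \emph{centre}, that is, an input $\bar\mu$ of the same level with $\DD(\mu^+\|\bar\mu^+)\le\kappa_0$ for all members $\mu$.
\end{lemma}

\begin{proof}
Let $M$ be a finitely supported random member of the cell. Subadditivity of entropy and Lemma~\ref{lem:props}(c) give
\[
I(M;\Y^+)\le I(M;\Y^-)+\sum_iI(M;Y_i^+|\Y^-)+4\ell\lambda^{-25}.
\]
The event that $Y_i^-$ is a pair has probability $\beta$, independently of $\X$ and the other coordinates. Given this event, a fixed channel turns $\Y^-$ into a variable with the unconditional law of $(\Y^-,Y_i^+)$. Thus the laws of $(\Y^-,Y_i^+)$ for different members are within $8\gamma/\beta$ of each other. By continuity of entropy, $I(M;\Y^-,Y_i^+)=O(n^{-3})$. Hence $I(M;\Y^+)\le\kappa_0$, and the redundancy--capacity theorem supplies $\bar\mu$.
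\end{proof}

\subsection{Induction over the blocks}\label{sec:ind}
Put $\sigma_j=\sigma+3\rho(L+1-j)$, and note that $\sigma_1=O(\ell/\lambda)$.

\begin{lemma}\label{lem:ind}
For every $j$ and every $g\ge0$, the stable inputs of level $j$ with $G\le g$ can be partitioned into at most $\exp(e^{g+\sigma_j})$ cells.
\end{lemma}

\begin{proof}
At level $L+1$ there are no coordinates and only one input. Assume the claim at level $j+1$, and fix the partitions and their centres. Since $G=O(\ell)$, we may assume $g=O(\ell)$.

Let $\mu$ be stable of level $j$ with $G(\mu)\le g$. Let $\B=\B_j$ and let $\R$ be the remaining coordinates. By Lemma~\ref{lem:pin}, some $\mathbf a$ has $G(\mu_{\mathbf a})\le g$. Apply Lemma~\ref{lem:sample} to $\mu_{\mathbf a}$. Record $d$ and the cells of $\mu_1,\dots,\mu_{N_d}$ in the partition for $g+1-d$. The logarithm of the number of records is at most
\begin{equation}\label{eq:count}
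\log(g+2)+\max_dN_d\,e^{g+1-d+\sigma_{j+1}}\le3e^{g+1+2\rho+\sigma_{j+1}}.
\end{equation}
Let $\tilde\mu$ be the average of the centres of the recorded cells. Let $\pi$ be the product of $P_0^+$ on $\B$ and $\tilde\mu^+$ on $\R$. It depends only on the record. We claim that
\begin{equation}\label{eq:claim}
\mu^+\{\mu^+>e^\kappa\pi\}\le\gamma.
\end{equation}
Given \eqref{eq:claim}, Lemma~\ref{lem:refine} splits the inputs with a given record into $\exp(e^\sigma)$ cells. Together with \eqref{eq:count}, this proves the lemma.

To prove \eqref{eq:claim}, note that $\DD(\mu_*^+\|\tilde\mu^+)\le\kappa_0$ by convexity. Consider
\[
\Omega=\{\y_\R:\ \mu_{\mathbf a}^+\le4\mu_*^+,\ \ \mu_*^+\le e^{4\kappa_0+4}\tilde\mu^+\}.
\]
By Markov's inequality, each of the two conditions fails with $\mu_*^+$-probability at most $1/4$. Hence $\mu_\circ^+(\Omega)\ge1/3$, and so $\mu_{\mathbf a}^+(\Omega)\ge n^{-3}/3$.

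The block $\B$ carries weight at most $b$. By \eqref{eq:range} and Bayes' rule, $\mu_{\mathbf a}$ is therefore within a factor $e^{\pm5\lambda b}$ of the marginal of $\mu$ on $\R$. For the same reason $F^+_\mu(\y)\le F^+_{\mu_{\mathbf a}}(\y_\R)+10\lambda b$. Consequently
\[
\varphi(\y)=\log\frac{\mu^+(\y)}{\pi(\y)}=F^+_\mu(\y)-F^+_{\tilde\mu}(\y_\R)
\]
is at most $10\lambda b+4\kappa_0+6$ on the event $\{\y_\R\in\Omega\}$. This event has $\mu^+$-probability at least $e^{-5\lambda b}n^{-3}/3\ge e^{-6\lambda b}$.

By Lemmas~\ref{lem:lip} and~\ref{lem:props}(b), $\varphi$ is $(v/\eta)$-subgaussian under $\mu^+$. Its lower tail bound forces
\[
\E\varphi\le10\lambda b+4\kappa_0+6+\sqrt{12\lambda bv/\eta}=O(\ell\lambda^{-24.5}).
\]
Thus $\E\varphi+\rho\le\kappa$, and its upper tail bound gives \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
The left side of \eqref{eq:budget} is always $O(\ell)$, so we may assume $\Gamma=O(\ell)$. Assign the coordinates to $L$ blocks independently and uniformly. By the Chernoff bound, a word of weight at most $\ell$ has weight above $b$ in some block with probability at most $Le^{-\ell/(3L)}\le\gamma$. So each $\omega$ has a partition for which such words have mass at most $\gamma$. Record this partition and discard those words.

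While the remaining measure has mass at least $\tau$, normalize it to an input $\mu\le\omega/\tau$ of level $1$. By \eqref{eq:budget},
\[
G(\mu)\le g:=\frac{\Gamma+C_1\ell/\lambda+\eta\ell\lambda}{1-\theta'}=\frac{\Gamma}{1-\theta}+O(\ell/\lambda).
\]
Apply Lemma~\ref{lem:sample}. Record $d$ and the cells of $\mu_1,\dots,\mu_{N_d}$ given by Lemma~\ref{lem:ind}, and subtract $\tau n^{-3}\mu_\circ$ from the remaining measure. The result is still nonnegative, and the process stops after at most $n^3/\tau$ rounds.

If two measures have the same record, then in each round their inputs $\mu_\circ$ have $W^-$-outputs within $3\gamma+8\gamma+3\gamma$. Their full $W^-$-outputs are therefore within $2\tau+16\gamma$. Degrading to $W$ and undoing the initial smoothing gives a distance of at most $3\tau$. There are at most $L^n$ partitions. By the count in \eqref{eq:count}, the iterated logarithm of the number of records is at most $g+\sigma_1+3\rho+O(\lambda)=\Gamma/(1-\theta)+O(\ell/\lambda)$.
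\end{proof}

\subsection{Zero capacity}\label{sec:zero}
Let $k=0$ and suppose $A\le B$ everywhere. The induction based on \eqref{eq:chain} also applies to $W$ itself with $\theta=1$ and $c=0$. It shows that every codeword satisfies
\[
\DD(E_mW^n\|P_0^n)\le\DD(\widehat Q_m\|Q_0^n)\le\delta.
\]
In the square-root regime, $\Pe1\to0$ and $\Pe3\to0$ would make the left side tend to infinity. This completes the proof of Theorem~\ref{thm:sqrt}.

In the linear regime, suppose that $P_X$ has full support, that $P_XV=Q_0$, and that $I(U;Y)\le I(U;Z)$ for all $U$ with this input marginal. Take $P_0=P_XW$. The limiting argument in Lemma~\ref{lem:props}(a) gives $A\le B$, so $I(M;\Y)\le\delta$ for every prior on the messages. With vanishing errors, however, any fixed number $J$ of messages can be decoded, which gives $I(M;\Y)\to\log J$. Hence $|\M|$ stays bounded.

\section{Concluding Remarks}\label{sec:end}

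When every message must be covert, the ID rate equals the key rate plus the rate of the randomness that the receivers decode, and this sum must suffice to hide the transmission. Several questions remain.
\begin{itemize}
\item In the linear regime, we have not settled the case in which the constraint of \eqref{eq:lin} can be met only with equality and some input symbols cannot be used with positive frequency. We expect it to depend on second-order terms.
\item The error term of Theorem~\ref{thm:cover} has very large constants. Its true order, and with it the second-order ID rate, is unknown.
\item With several wardens, identity \eqref{eq:chain} has no evident counterpart. Other covertness measures, such as variational distance in the square-root regime, also remain to be studied.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:dual}}\label{app:dual}
In the square-root regime put $I_Y=\int A\,d\nu$ and $I_Z=\int B\,d\nu$. In the linear regime let $\nu$ be the law of $P_{X|U}$, so that $\alpha_\nu=P_X$. For $\alpha_\nu\in\mathcal K$ we then have
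\[
I_Z=I(U;Z)=\int B\,d\nu,\qquad I_Y=I(U;Y)=\inf_{P_0>0}\int A\,d\nu.
\]
In both cases $C^*$ is the value of a concave program in $\nu$. There is no duality gap, by Slater's condition in the first case and by compactness in the second. So some $t\ge0$ satisfies $(1+t)(k+I_Y)-tI_Z\le C^*+\xi$ whenever $\alpha_\nu\in\mathcal K$. Put $\theta=t/(1+t)$.

In the linear regime, $\int A\,d\nu$ is linear in $\nu$ and convex in $P_0$. Sion's minimax theorem lets us fix one strictly positive $P_0$ at a further loss of $(1-\theta)\xi$. Thus in both regimes
\begin{equation}\label{eq:lag}
\int(A-\theta B)\,d\nu\le h-(1-\theta)\xi\qquad\text{whenever }\alpha_\nu\in\mathcal K.
\end{equation}

Consider the convex cone of pairs $(\alpha_\nu,r)$ with $r\le\int(A-\theta B)\,d\nu$, where $\nu$ is any finitely supported nonnegative measure. Its closure misses $\mathcal K\times\{h\}$. In the linear regime this follows from \eqref{eq:lag} because the cone is closed. In the square-root regime, approximating measures could be scaled by $1-o(1)$ to bring $\alpha_\nu$ into $\mathcal K$, contradicting \eqref{eq:lag}.

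Strict separation gives a vector $c$ and a number $t'\ge0$ such that $t'r\le c\cdot\alpha$ on the cone and $c\cdot\alpha<t'h$ on $\mathcal K$. The cone projects onto the whole orthant, so $t'\ne0$, and we normalize to $t'=1$. Point masses $\nu$ give \eqref{eq:single}.

In the square-root regime, $A$ and $B$ vanish to second order at the point mass on $0$. Hence $c\ge0$, and $h>0$ because $0\in\mathcal K$. In the linear regime, $h>c\cdot\alpha\ge A(\alpha)\ge0$ for $\alpha\in\mathcal K$. \qed

\section{Proof of Lemma~\ref{lem:spec}}\label{app:spec}
View channels as operators on functions. Thus $Kf=\E[f(\Y^-)|\Y^+]$ maps $L^2(\mu^-)$ to $L^2(\mu^+)$, and $W^-f=\E[f(\Y^-)|\X]$. We show that $K$ has few large singular values.

\emph{Step 1: Hypercontractivity given the input.} Fix one coordinate and its input $x$. Let $y,y'$ be independent samples from $P_x$. For a function $f$ put $v_1=\mathrm{Var}f(y)$ and $v_2=\E(f(\{y,y'\})-f(y))^2$. Then $\mathrm{Var}f(Y^-)\le2(v_1+v_2)$, while
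\[
\E\,\mathrm{Var}(f(Y^-)|Y^+)=\E\min_a\Big[\beta(f(\{y,y'\})-a)^2+\tfrac\varepsilon2(f(y)-a)^2+\tfrac\varepsilon2(f(y')-a)^2\Big]\ge\tfrac\varepsilon3(v_1+v_2).
\]
Hence $\mathrm{Var}(Kf)\le t^2\,\mathrm{Var}f$ with $t^2=1-\varepsilon/6$. Equivalently, $K^*K\preceq\mathsf N_t^2$ for the laws given $x$. This order is preserved under tensor products.

Lemma~\ref{lem:hyper} applies with $p_{\min}=n^{-5}$ and $q=2+\varepsilon/(20\lambda)$. With $q'=q/(q-1)$, it gives $\|Kf\|_2\le\|f\|_{q'}$ conditionally on each $\X=\x$. Put $r=2/q'\in[1+\varepsilon/(60\lambda),2]$. Squaring and averaging over $\X$ gives, for $f\ge0$,
\begin{equation}\label{eq:step1}
\|Kf\|_{L^2(\mu^+)}^{q'}\le\|W^-(f^{q'})\|_{L^r(\mu)}.
\end{equation}

\emph{Step 2: A norm inequality for $W^-$.} Let $R$ be any joint law of an input word and an output word, with marginals $\mu'\ll\mu$ and $R_Y$. Put
\[
D_X=\DD(\mu'\|\mu),\qquad D_Y=\DD(R_Y\|\mu^-),\qquad D_c=\DD(R\|\mu'\times W^-).
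\]
Data processing gives $D_Y\le D_X+D_c$. Also $D_Y=\DD(R_Y\|\mu'^-)+\E_R\varphi$, where $\varphi=F^-_{\mu'}-F^-_\mu$, and the first term is at most $D_c$. Lemma~\ref{lem:lip} and the Donsker--Varadhan formula, applied given each input word, yield
\[
\E_R\varphi\le\DD(\mu'^-\|\mu^-)+\lambda^5D_c+v/(2\lambda^5).
\]
By Lemma~\ref{lem:props}(a), it follows that $D_Y\le(1-\eta)D_X+(1+\lambda^5)D_c+v/(2\lambda^5)$.

Average the two bounds on $D_Y$, giving weight $w=(r-1)/(\lambda^5+r\eta)$ to the second. Put
\[
\zeta=w\eta,\qquad r'=1+w\lambda^5=r(1-\zeta),\qquad d_0=wv/(2\lambda^5).
\]
The result is $D_Y/r'\le D_X/r+D_c+d_0$. For $f>0$, the Donsker--Varadhan formula gives
\[
\log\|W^-f\|_{L^r(\mu)}=\max_R\,[\E_R\log f-D_c-D_X/r],\qquad
\E_R\log f\le\log\|f\|_{L^{r'}(\mu^-)}+D_Y/r'.
\]
Thus $\|W^-f\|_r\le e^{d_0}\|f\|_{r'}$. Combining this with \eqref{eq:step1},
\begin{equation}\label{eq:step2}
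\|Kf\|_2\le e^{d_0}\|f\|_{2(1-\zeta)},\qquad\text{where }\ \zeta\ge\lambda^{-22}/120\ \text{ and }\ d_0/\zeta=50\ell/\lambda.
\end{equation}

\emph{Step 3: Counting eigenvalues.} Now let $K^*$ be the adjoint with respect to $\mu^\pm$. Then $\mathsf M=K^*K$ is a positive semidefinite Markov operator on $L^2(\mu^-)$, and it also satisfies \eqref{eq:step2}. For $a\ge1$, Jensen's inequality gives $|\mathsf Mf|^a\le\mathsf M|f|^a$. Therefore
\[
\|\mathsf Mf\|_{2a}\le e^{d_0/a}\|f\|_{2a(1-\zeta)}.
\]
Apply this with $a=(1-\zeta)^{-i}$ for $i=1,\dots,T$, where $T=\lceil2\lambda/\zeta\rceil=O(\lambda^{23})$. We obtain $\|\mathsf M^Tf\|_{2n^2}\le e^{d_0/\zeta}\|f\|_2$. All atoms of $\mu^-$ are at least $n^{-5n}$, so $\|\cdot\|_\infty\le2\|\cdot\|_{2n^2}$.

On a probability space, the Hilbert--Schmidt norm of an operator is at most its norm from $L^2$ to $L^\infty$. Hence $\mathrm{tr}\,\mathsf M^{2T}\le4e^{100\ell/\lambda}$. The eigenvectors with eigenvalue at least $e^{-12\kappa}$ therefore span a space of dimension at most
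\[
4e^{100\ell/\lambda+24T\kappa}=e^{O(\ell/\lambda)}.
\]

Finally, let $0\le\omega\le e^{2\kappa}\mu^+$ and $f=\omega/\mu^+$. The density of $\omega K$ with respect to $\mu^-$ is $K^*f$. Its component orthogonal to the above space has $L^2$ norm at most $e^{-6\kappa}\|f\|_2\le e^{-4\kappa}$. Its component in that space lies in a ball of radius $e^{2\kappa}$. This ball has an $e^{-4\kappa}$-net whose size is at most $3e^{6\kappa}$ raised to the dimension. The $L^1$ norm is at most the $L^2$ norm, and $2e^{-4\kappa}\le e^{-3\kappa}$, which proves the lemma. \qed

\begin{thereferences}
\end{thereferences}
\end{document}
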